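\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{theo*}{Theorem}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathfrak G}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\dist}{\operatorname{dist}}

\title{The maximal displacement and cover time of random trees with given degrees and the Keller--Osserman condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the maximum of a Gaussian branching random walk indexed by a uniform random tree with prescribed degrees. For every degree sequence we determine its order, up to universal constants, in terms of an explicit integral of Keller--Osserman type. The integral also gives the leading term whenever it dominates two explicit error terms. Corresponding results follow for the cover time of the tree.

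Our estimates show that the sufficient condition of Blanc-Renaudie (2022) for the continuity of the Gaussian free field on an inhomogeneous continuum random tree is also necessary, as he predicted.
\end{abstract}

\noindent\emph{Keywords:} random trees with given degrees, branching random walk, cover time, inhomogeneous continuum random tree.\\
\emph{MSC:} 60J80, 60C05, 60G15.

\section{Introduction and main results}

Fix non-negative integers $\mathbf d=(d_0,\dots,d_n)$ with sum $n$. Let $T$ be uniformly distributed on the rooted trees with vertex set $\{0,\dots,n\}$ in which vertex $i$ has $d_i$ children. Conditioned Galton--Watson trees are mixtures of such trees. List the vertices without children as $v_1,\dots,v_L$ and assume $L\ge2$, which only excludes the path. We write $T_m$ for the subtree spanned by the root and $v_1,\dots,v_m$, and $|v|$ for the distance from $v$ to the root.

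Attach independent standard Gaussian variables to the edges, and let $\eta_v$ be their sum along the path from the root to $v$. The branching random walk $\eta$ is also the Gaussian free field on $T$. We are interested in
\[
M_m=\max_{v\in T_m}\eta_v\qquad\text{and}\qquad M=M_L=\max_{v\in T}\eta_v .
\]
The degrees enter through the functions
\[
g(\lambda)=\frac1n\sum_{i}\big(1-(1-\lambda)^{d_i}\big),\qquad
\psi(\lambda)=\lambda-g(\lambda),\qquad
\kappa(\lambda)=\log\frac{\lambda}{g(\lambda)},
\]
for $0<\lambda\le1$. The function $\psi$ plays the part of a branching mechanism. It is convex, and $n\psi$ increases from $0$ to $L-1$. For $2\le m\le L$, define $\lambda_m$ by $n\psi(\lambda_m)=m-1$ and put
\begin{equation}\label{eq-gamma}
\ell=n\lambda_2,\qquad
\Gamma_m=\int_{\lambda_2}^{\lambda_m}\frac{{\rm d}\lambda}{\lambda\sqrt{2\kappa(\lambda)}},\qquad
\Delta_m=\sqrt\ell+\sqrt{\kappa(\lambda_m)} .
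\end{equation}
We abbreviate $\Gamma=\Gamma_L$ and $\Delta=\Delta_L$, noting that $\lambda_L=1$. It will turn out that $\ell$ is the order of $|v_1|$, so that $\sqrt\ell$ is the displacement of a typical leaf.

Throughout, $c$ and $C$ denote positive universal constants, while $c_\eps$ and $C_\eps$ depend on $\eps$ only. Their values may change from line to line. The norm $\|\cdot\|_2$ refers to the joint law of $T$ and $\eta$.

\begin{theo}\label{theo-max}
(i) For every $\eps>0$, every degree sequence and $2\le m\le L$,
\[
\|M_m-\Gamma_m\|_2\le\eps\,\Gamma_m+C_\eps\Delta_m .
\]
(ii) For every degree sequence,
\[
c\,(\Gamma+\sqrt\ell)\le\E M\le\|M\|_2\le C\,(\Gamma+\sqrt\ell).
\]
\end{theo}

The maximum is well understood when $T$ is a conditioned critical Galton--Watson tree with a regular offspring law. Scaling limits for the whole walk were obtained by Janson and Marckert \cite{JM} under finite variance and by Marzouk \cite{Mar} in the stable case, see also the recent papers \cite{ADGM,DR}. In the settings of \cite{JM,Mar} the maximum has the order of a typical displacement. For arbitrary degrees, upper bounds on the height of $T$ are due to Addario-Berry and Donderwinkel \cite{AD} and Blanc-Renaudie \cite{BR1}. We know of no earlier result that gives the order of $M$ for all degree sequences. Theorem \ref{theo-max} needs no regularity and no scaling limit, and part (i) provides the leading constant when $\Delta=o(\Gamma)$. We make no claim about the second-order term.

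Let $\tau_\cov$ be the time that simple random walk on $T$, started at the root, needs to visit every vertex. Let $t_\cov(T)$ be the expected cover time given $T$, maximised over the starting vertex. Aldous \cite{Ald} found the order $n^{3/2}$ for the uniform labelled tree, and Andriopoulos et al.\ \cite{ACMM} obtained a scaling limit for critical Galton--Watson trees with finite variance. The theorems of Ding, Lee and Peres \cite{DLP} and Ding \cite{Ding} express cover times through $\E[M\mid T]$, and Theorem \ref{theo-max} now allows us to evaluate them.

\begin{cor}\label{cor-cover}
(i) For every degree sequence,
\[
c\,n(\Gamma^2+\ell)\le\E\,t_\cov(T)\le C\,n(\Gamma^2+\ell).
\]
In particular, $\E\,t_\cov(T)\le Cn^2/\sqrt L$.\\
(ii) Along any family of degree sequences with $\Delta/\Gamma\to0$, we have $M/\Gamma\to1$ and $\tau_\cov/(n\Gamma^2)\to1$ in probability.
\end{cor}

Thus a random tree with linearly many leaves is covered in time $O(n^{3/2})$, whatever its degrees. The order $n^2/\sqrt L$ is attained when all $d_i\le2$, since then $\ell=n/\sqrt{L-1}$. For an instance of (ii), let one vertex have $(1-a+o(1))n$ children, where $0<a<1$, and let the empirical laws of the other degrees be uniformly integrable. Then $\Delta$ is bounded and $\kappa(\lambda)\to\log(1/a)$ for $1/n\ll\lambda\ll1$. Hence, in probability,
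\[
M\sim\frac{\log n}{\sqrt{2\log(1/a)}}\qquad\text{and}\qquad\tau_\cov\sim\frac{n(\log n)^2}{2\log(1/a)} .
\]

Let us explain informally where $\Gamma$ comes from. Send a particle from each leaf of $T_m$ towards the root. It runs into the rest of $T_m$ at a rate close to $\kappa(\lambda_m)$, and a Gaussian walk killed at rate $\kappa$ gains height $y$ with probability roughly $e^{-y\sqrt{2\kappa}}$. If the spatial level is used as time, the surviving particles therefore die out as they would under the branching mechanism $\lambda\sqrt{2\kappa(\lambda)}$, and $\Gamma$ is the corresponding integral of Grey \cite{Grey}. For super-Brownian motion, Hesse and Kyprianou \cite{HK} identified the Keller--Osserman condition of Sheu \cite{Sheu} with Grey's condition for the mass that crosses successive levels. Our lower bound uses this device of taking the level as time. Since $T$ has no branching property, we rely instead on the fact that its leaves can be pruned in any adaptive order.

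We now turn to the inhomogeneous continuum random tree of Aldous, Camarri and Pitman \cite{AP,CP}, in the form given in \cite{BR1,BR2}. Let $\theta_0\ge0$ and $\theta_1\ge\theta_2\ge\dots\ge0$ satisfy $\sum_{i\ge0}\theta_i^2=1$. Take independent exponential variables $X_i$ of rate $\theta_i$ and set
\[
\mathfrak m({\rm d}z)=\theta_0^2\,{\rm d}z+\sum_{i\ge1}\theta_i\delta_{X_i}({\rm d}z).
\]
Given $\mathfrak m$, let $(Y_i,Z_i)_{i\ge1}$, with $Y_1<Y_2<\dots$, be a Poisson process on $\{y\ge z\ge0\}$ of intensity ${\rm d}y\,\mathfrak m({\rm d}z)$. Start from the segment $[0,Y_1]$, rooted at $0$, and glue each segment $(Y_i,Y_{i+1}]$ to the point $Z_i$. The tree $\mathcal T$ is the completion of the resulting metric on $\mathbb R_+$. For an independent Brownian motion $\mathfrak B$, the Gaussian free field is defined by $\G=\mathfrak B$ on $[0,Y_1]$ and
\[
\G(x)=\G(Z_i)+\mathfrak B(x)-\mathfrak B(Y_i),\qquad Y_i<x\le Y_{i+1}.
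\]

\begin{theo*}[Blanc-Renaudie \cite{BR2}, Theorem 2.4]
Almost surely, $\G$ extends to a continuous function on $\mathcal T$ if
\begin{equation}\label{eq-BR}
\int^\infty\frac{{\rm d}t}{t\sqrt{\E\,\mathfrak m[0,t]}}<\infty .
\end{equation}
\end{theo*}

In the remark that follows this theorem, Blanc-Renaudie predicts that (\ref{eq-BR}) is necessary. The analogous equivalence for L\'evy trees, where the branching property is available, is due to Duquesne and Le Gall \cite[Section 4.5]{DLG}. We confirm the prediction, whether or not $\mathcal T$ is compact, and find the exact rate at which the field diverges. Put
\[
\Psi(t)=\frac{\theta_0^2t^2}2+\sum_{i\ge1}\big(e^{-\theta_it}-1+\theta_it\big),\qquad
I_m=\int_{t_2}^{t_m}\frac{{\rm d}t}{\sqrt{2t\Psi(t)}},
\]
where $\Psi(t_m)=m-1$. The function $\Psi'(t)=\E\,\mathfrak m[0,t]$ is concave, so $t\Psi'/2\le\Psi\le t\Psi'$. Consequently (\ref{eq-BR}) holds if and only if $I_m$ is bounded. It is also equivalent to the Keller--Osserman condition $\int^\infty(\int_0^t\Psi)^{-1/2}{\rm d}t<\infty$.

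\begin{theo}\label{theo-icrt}
(i) For all $\eps>0$ and $m\ge2$,
\[
\Big\|\max_{[0,Y_m]}\G-I_m\Big\|_2\le\eps I_m+C_\eps .
\]
(ii) If (\ref{eq-BR}) fails, then almost surely $\G$ is unbounded on a bounded subset of $\mathcal T$ and has no continuous extension to $\mathcal T$.
\end{theo}

Section \ref{sec-max} contains the proof of Theorem \ref{theo-max}. Corollary \ref{cor-cover} and Theorem \ref{theo-icrt} are deduced in Section \ref{sec-cons}, and a concentration estimate is left to Appendix \ref{app}.

\section{Locating the maximum - Proof of Theorem \ref{theo-max}}\label{sec-max}

\subsection{Pruning the tree}

We first collect some properties of $\psi$ and $\kappa$. The function $g$ is concave and increasing, with $g(0)=0$ and $g'(0)=1$, and $\psi''$ is non-increasing. Hence $\kappa$ is increasing,
\begin{equation}\label{eq-kappa}
\psi(\lambda)=\lambda(1-e^{-\kappa(\lambda)})\le\lambda\psi'(\lambda),\qquad
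g'(\lambda)=e^{-\kappa(\lambda)}\big(1-\lambda\kappa'(\lambda)\big),
\end{equation}
with $0\le\lambda\kappa'(\lambda)\le1$, and
\begin{equation}\label{eq-scale}
a\,\psi(\lambda)\le\psi(a\lambda)\le a^2\psi(\lambda),\qquad1\le a\le1/\lambda .
\end{equation}
For $\lambda\ge1/n$ we have $ng(\lambda)\ge1-(1-\lambda)^n\ge1/2$. It follows that $\ell=1+ng(\lambda_2)\ge3/2$, and that $\kappa(\lambda_2)=-\log(1-1/\ell)$ lies in $[1/\ell,\log3]$. Therefore, if $\kappa_0<\kappa_1<\dots$ are values of $\kappa$ on $[\lambda_2,\lambda_m]$ whose consecutive ratios are at least $1+\eps$, then
\begin{equation}\label{eq-geom}
\sum_j\frac{1+\kappa_j}{\sqrt{\kappa_j}}\le C_\eps\Delta_m .
\end{equation}

Give vertex $i$ a set of $d_i$ \emph{slots}, of which it is the \emph{owner}, and assign its children to its slots uniformly at random. This makes $T$ uniform among the slotted trees with degrees $\mathbf d$. From now on $T$ and its subtrees carry this extra structure.

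We prune $T$ in steps numbered $k=n,n-1,\dots,1$. At step $k$ we choose a leaf of the current tree, that is, a vertex with no slots left. We reveal the slot $s_k$ that it occupies and the Gaussian variable $\xi_k$ on the edge to its parent. We then delete the leaf and the slot. The choice of leaf may depend on everything revealed so far.

\begin{lem}\label{lem-prune}
Whatever rule is used to choose the leaves, $(s_1,\dots,s_n)$ is a uniform ordering of the slots, and $\xi_1,\dots,\xi_n$ are independent standard Gaussian variables, independent of this ordering.
\end{lem}

\begin{proof}
Fix a leaf $v$ and a slot $s$. Deleting both is a bijection from the slotted trees in which $v$ occupies $s$ to the slotted trees on the remaining vertices and slots. By induction there are $n!$ slotted trees, whatever the degrees. So the slot of $v$ is uniform and, given this slot, the remaining tree is uniform. The variables on its edges have not been examined, and we may iterate.
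\end{proof}

This is an adaptive form of the codes of Pr\"ufer and of Foata and Fuchs \cite{FF}, see also \cite{ABDMM}. Call $k$ \emph{new} if the owner of $s_k$ owns none of $s_1,\dots,s_{k-1}$, and a \emph{repeat} otherwise. There are $L-1$ repeats, which we write as $k_1+1<\dots<k_{L-1}+1$. Set $k_0=0$ and $k_L=n$. The steps $k_{i-1}<k\le k_i$ form \emph{branch} $i$, of length $D_i=k_i-k_{i-1}$.

Place a particle on each leaf of $T$. When its vertex is deleted, the particle moves to the parent if the step is new, and dies otherwise. The particles then always occupy the current leaves, and there are $i$ of them during branch $i$. For $i\ge2$, branch $i$ consists of $D_i-1$ moves followed by one death. Branch $1$ takes the last particle to the root.

The \emph{standard rule} uses the particle born at $v_i$ throughout branch $i$. Under this rule, the tree that remains after branch $m+1$ is $T_m$. It has $k_m$ edges, and $T_m$ and $(s_1,\dots,s_{k_m})$ determine each other. Moreover $D_{m+1}=\dist(v_{m+1},T_m)$, and the path from $v_{m+1}$ is attached to $T_m$ at the slot $s_{k_m+1}$.

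Let $R_k$ be the number of repeats in $\{1,\dots,k\}$. Let $N_k$ be the number of slots whose owner owns none of $s_1,\dots,s_k$, and put $F_k=n-k-N_k$. Given $s_1,\dots,s_k$, the probability that $k+1$ is new equals
\[
\pi_k=\frac{N_k}{N_k+F_k},\qquad k<n,
\]
and we set $\pi_n=0$. The sequence $N_k$ is non-increasing. The sequence $W_k=F_k+R_k$ is the sum of $d_i-1$ over the distinct owners of $s_1,\dots,s_k$, so it is non-decreasing.

\begin{lem}\label{lem-attach}
Let $m<j\le L$. Under the standard rule, $\varpi_m=\pi_{k_m+1}$ is a function of $T_m$. Given $T_m$ and the slot at which the path from $v_j$ is attached to it, the probability that $\dist(v_j,T_m)>r$ is at most $\varpi_m^r$, for every integer $r\ge1$.
\end{lem}

\begin{proof}
The first claim holds because $N_{k_m+1}=N_{k_m}$. Exchanging the labels of two leaves preserves the law of $T$, so we may take $j=m+1$. We are then conditioning on $s_1,\dots,s_{k_m+1}$, and the event is that the next $r$ indices are new. A new index lowers $N$ and does not lower $F$, so it does not raise $\pi$.
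\end{proof}

To estimate these counts, we realise the ordering by sorting independent uniform marks in $[0,1]$, one for each slot, as in \cite{BR1}. Let $K(\lambda)$ be the number of marks below $\lambda$. Write $R(\lambda)$, $W(\lambda)$ and $N(\lambda)$ for the values of $R$, $W$ and $N$ at index $K(\lambda)$. Direct computation gives
\begin{equation}\label{eq-means}
\E R(\lambda)=n\psi,\qquad\E N(\lambda)=(1-\lambda)ng',\qquad(1-\lambda)n\psi'\le\E W(\lambda)\le n\psi',
\end{equation}
where all functions are evaluated at $\lambda$. The next lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem-conc}
There is a universal $c_0\in(0,1)$ such that, for $\lambda,\delta\in(0,1]$ and $q\ge e^{-\kappa(\lambda)}$,
\begin{align*}
\P\big(R(\lambda)\notin[c_0n\psi,\,n\psi/c_0]\big)&\le2e^{-cn\psi},\\
\P\big(|W(\lambda)-\E W(\lambda)|>\delta n\psi'\big)&\le2e^{-c\delta^2n\psi},\\
\P\big(|N(\lambda)-\E N(\lambda)|>\delta nq\big)&\le2e^{-c\delta^2n\lambda q}.
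\end{align*}
\end{lem}

As a first consequence, for $1\le m\le L$ and $x\ge m$,
\begin{equation}\label{eq-size}
\P(k_m>2x\ell/c_0)\le3e^{-cx}.
\end{equation}
Indeed, put $\lambda=x\lambda_2/c_0$. If $\lambda\ge1$, then $k_m\le n\le x\ell/c_0$. Otherwise $n\psi(\lambda)\ge x/c_0$ by (\ref{eq-scale}). Outside an event of the stated probability we then have $R(\lambda)\ge m$ and $K(\lambda)\le2n\lambda$, and so $k_m<2n\lambda$.

In the next two subsections we fix $\eps\in(0,1/25]$ and $2\le m\le L$, and we set $\delta=c_0\eps/10$.

\subsection{The upper bound}

We use a first moment argument in which the exponential tilt increases along the path and every initial segment is constrained. This technique is familiar from branching random walks in varying environment, see for instance \cite{BK}.

\begin{prop}\label{prop-upper}
Let $A\ge1$ and $U=(1+C\eps)\Gamma_m+C_\eps A^{3/2}\Delta_m$. With probability at least $1-C_\eps\exp(-c_\eps A^\eps)$,
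\[
M_m\le U\qquad\text{and}\qquad\max_{v\in T_m}|v|\le C_\eps\sqrt{A\ell}\;U .
\]
\end{prop}

\begin{proof}
We use the standard rule and begin by choosing a sequence of subtrees. If $A>n\psi(\delta\lambda_m)$, put $J=-1$ and $m_0=m$. Otherwise define $\mu_0$ by $n\psi(\mu_0)=A$. Given $\mu_j$, write $\kappa_j=\kappa(\mu_j)$ and let $\mu_{j+1}$ be the least $\lambda\in[2\mu_j,\delta\lambda_m]$ with $\kappa(\lambda)\ge(1+\eps)\kappa_j$. When there is no such $\lambda$, stop, and put $J=j$ and $\mu_{J+1}=\lambda_m$. Set
\[
m_j=1+\lceil n\psi(\mu_j)/c_0\rceil\quad(0\le j\le J),\qquad m_{J+1}=m .
\]
For $0\le j\le J$, (\ref{eq-scale}) gives $n\psi(\mu_j)\ge2^jA$ and $m_j\le3n\psi(\mu_j)/c_0<m$. It also gives $m_0\le2A/\delta^2$ in both cases. With $S=4A\ell/(c_0\delta^2)$, consider the events
\[
\mathcal G_{-1}=\{k_{m_0}\le S\},\qquad
\mathcal G_j=\{\varpi_{m_j}\le e^{-(1-\eps)^2\kappa_j}\},\quad0\le j\le J .
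\]

We claim that these events all occur, except with probability at most $C_\eps\exp(-c_\eps A^\eps)$. For $\mathcal G_{-1}$ we use (\ref{eq-size}). For $j\ge0$, apply Lemma \ref{lem-conc} with $\lambda=\mu_j\le\delta$ and $q=e^{-(1-\eps)\kappa_j}$. Since
\[
n\lambda q=(n\lambda)^\eps(ng)^{1-\eps}\ge(2^jA)^\eps/2,
\]
the three exceptional events have total probability at most $6\exp(-c_\eps(2^jA)^\eps)$. Suppose that none occurs. Then $R(\lambda)\le m_j-1$, so $k_{m_j}\ge K(\lambda)$. At $k=k_{m_j}+1$, (\ref{eq-kappa}) and (\ref{eq-means}) give
\[
F_k\ge W(\lambda)-m_j\ge(1-2\delta-3\delta/c_0)\,n\psi',\qquad N_k\le N(\lambda)\le(1+\delta)nq .
\]
As $\psi'=1-g'\ge1-q$, we obtain
\[
1/\varpi_{m_j}=1+F_k/N_k\ge1+(1-\eps)(1/q-1)\ge q^{-(1-\eps)} .
\]
This is the event $\mathcal G_j$, and summing over $j$ proves the claim.

Next, define $\beta_{-1}\le\beta_0\le\dots\le\beta_J$ by
\[
\beta_{-1}^2/2=1/S,\qquad\beta_j^2/2=(1-\eps)^3\kappa_j\quad(j\ge0).
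\]
Give the edges of $T_{m_0}$ the weight $\beta_{-1}$, and those of $T_{m_{j+1}}\setminus T_{m_j}$ the weight $\beta_j$. For $v\in T_m$, let $H_v$ be the weighted sum of the Gaussian variables on the path from the root to $v$. Let $\Sigma_v$ be half the sum of the squared weights on this path. Write $v^{(j)}$ for the last vertex of the path that lies in $T_{m_j}$. For every leaf $v$ of $T_m$ and $-1\le j\le J$, we have
\begin{equation}\label{eq-moment}
\E\big[\exp(\Sigma_{v^{(j+1)}});\ \mathcal G_{-1}\cap\dots\cap\mathcal G_j\big]\le e\prod_{i=0}^j\frac{e^{\kappa_i}}{\eps}.
\end{equation}
For $j=-1$ this follows from the choice of $\beta_{-1}$. For $j\ge0$, note that
\[
\Sigma_{v^{(j+1)}}\le\Sigma_{v^{(j)}}+\tfrac12\beta_j^2\dist(v,T_{m_j}).
\]
If $v\in T_{m_j}$, the induction step is immediate. Otherwise condition on $T_{m_j}$ and on the slot at which $v$ is attached to it. These determine $\Sigma_{v^{(j)}}$ and $\mathcal G_{-1},\dots,\mathcal G_j$. Put $p=e^{-(1-\eps)^2\kappa_j}$. On $\mathcal G_j$, Lemma \ref{lem-attach} bounds the conditional expectation of $\exp(\frac12\beta_j^2\dist(v,T_{m_j}))$ by
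\[
\sum_{r\ge1}p^{-(1-\eps)r}p^{r-1}(1-p)=p^{-(1-\eps)}\frac{1-p}{1-p^\eps}\le\frac{e^{\kappa_j}}\eps .
\]
This proves (\ref{eq-moment}).

Given $T$, the process $\exp(H_u-\Sigma_u)$ is a martingale of mean one along the path to a leaf $v$. By Doob's inequality, $H_u\vee\Sigma_u$ exceeds $h$ somewhere on this path with conditional probability at most $e^{\Sigma_v-h}$. Put $h_{-2}=0$ and
\[
h_j=A+\log m_{j+1}+\sum_{i=0}^j\big(\kappa_i+\log(2/\eps)\big),\qquad-1\le j\le J .
\]
We sum over the $m_{j+1}$ leaves of $T_{m_{j+1}}$, using (\ref{eq-moment}), and then over $j$. Outside a further event of probability at most $Ce^{-A}$, this gives
\[
H_u\vee\Sigma_u\le h_j\qquad\text{for all }u\in T_{m_{j+1}}\text{ and }-1\le j\le J .
\]
Summation by parts, with the convention $1/\beta_{J+1}=0$, now yields for every $v\in T_m$
\[
\eta_v=\sum_{j=-1}^J\Big(\frac1{\beta_j}-\frac1{\beta_{j+1}}\Big)H_{v^{(j+1)}}\le U_0:=\sum_{j=-1}^J\frac{h_j-h_{j-1}}{\beta_j}.
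\]
The same computation with $\Sigma$ in place of $H$ gives
\[
|v|\le2\sum_{j=-1}^J\frac{h_j-h_{j-1}}{\beta_j^2}\le\sqrt{2S}\,U_0 .
\]

It remains to check that $U_0\le U$. The term $j=-1$ is at most $C_\eps A^{3/2}\sqrt\ell$. For $j\ge0$, let $\nu_j$ be the largest $\lambda\in[\mu_j,\mu_{j+1}]$ with $\kappa(\lambda)\le(1+\eps)\kappa_j$. By construction $\mu_{j+1}\le2\nu_j/\delta$. So (\ref{eq-scale}) and (\ref{eq-kappa}) imply
\[
\frac{m_{j+1}}{m_j}\le\frac{3\psi(\mu_{j+1})}{\psi(\mu_j)}\le\frac{12}{\delta^2}\,\frac{\psi(\nu_j)}{\psi(\mu_j)}\le C_\eps\frac{\nu_j}{\mu_j}.
\]
Hence $h_j-h_{j-1}\le\log(\nu_j/\mu_j)+\kappa_j+C_\eps$, and
\[
\frac{h_j-h_{j-1}}{\beta_j}\le(1+C\eps)\int_{\mu_j}^{\nu_j}\frac{{\rm d}\lambda}{\lambda\sqrt{2\kappa(\lambda)}}+C_\eps\frac{1+\kappa_j}{\sqrt{\kappa_j}} .
\]
The intervals $[\mu_j,\nu_j]$ do not overlap and lie in $[\lambda_2,\lambda_m]$. An application of (\ref{eq-geom}) finishes the proof.
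\end{proof}

\subsection{Crossing successive levels}

For the lower bound, we freeze the particles that reach the next level and prune away all the others. By Lemma \ref{lem-prune}, this selection does not bias the tree that is left. The parameter $\alpha$ below trades displacement for path length, and is only needed for Theorem \ref{theo-icrt} (ii).

\begin{prop}\label{prop-lower}
Let $0<\alpha\le1$. With probability at least $1-2\eps^2$, some leaf $v$ of $T_m$ satisfies
\[
\eta_v\ge(1-8\eps)\sqrt\alpha\,\Gamma_m-C_\eps\Delta_m\qquad\text{and}\qquad|v|\le\alpha\sqrt\ell\,\Gamma_m+C_\eps\ell+\log_2m .
\]
\end{prop}

We first fix the levels. Put $\nu_0=\lambda_2$. As long as $\nu_j<\lambda_m$, write $\kappa_j=\kappa(\nu_j)$ and let $\nu_{j+1}$ be the largest $\lambda\le\lambda_m$ with $\kappa(\lambda)\le(1+\eps)\kappa_j$. We call $[\nu_j,\nu_{j+1}]$ a \emph{block} and set $b_j=\log(\nu_{j+1}/\nu_j)$. The block is \emph{long} if $b_j\ge B(1+\kappa_j)$. Here $B$ is a constant depending only on $\eps$, large enough for the inequalities below. By (\ref{eq-geom}),
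\begin{equation}\label{eq-long}
\Gamma_m-C_\eps\Delta_m\le\sum_{j\text{ long}}\frac{b_j}{\sqrt{2\kappa_j}}\le\sqrt{1+\eps}\;\Gamma_m .
\end{equation}

Consider a long block. It contains the interval $[\delta e^{-1-\kappa_j}\nu_{j+1},\delta\nu_{j+1}]$, on which $\kappa$ increases by at most $\eps\kappa_j$. By the mean value theorem, this interval contains a point $\mu_j$ with $\mu_j\kappa'(\mu_j)\le\eps\kappa_j/(1+\kappa_j)$. From (\ref{eq-kappa}) we get
\begin{equation}\label{eq-slow}
g'(\mu_j)\ge\tfrac12e^{-\kappa(\mu_j)}\qquad\text{and}\qquad g'(\mu_j)\ge e^{-(1+3\eps)\kappa_j}.
\end{equation}
Define
\[
m_j^-=\lceil Bn\psi(\nu_j)\rceil,\qquad m_j^+=\lfloor c_0n\psi(\mu_j)\rfloor .
\]
We have $\mu_j\ge e^{(1-\eps)b_j}\nu_j$. Using (\ref{eq-scale}) for the first inequality, and $ng(\mu_j)\ge n\mu_je^{-2\kappa_j}$ for the second, we find
\begin{equation}\label{eq-room}
m_j^+-m_j^-\ge e^{(1-2\eps)b_j}m_j^-,\qquad ng(\mu_j)\ge m_j^- .
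\end{equation}
Since $m_j^+\le n\psi(\nu_{j+1})$, the ranges $(m_j^-,m_j^+]$ of the long blocks are disjoint and contained in $(1,m)$. Also $m_j^-\ge B$, and $m_j^-$ at least doubles from one long block to the next. In particular there are at most $\log_2m$ long blocks. Finally, set
\[
r_j=\Big\lceil\frac{\alpha b_j}{2\kappa_j}\Big\rceil,\qquad y_j=(1-8\eps)\frac{\sqrt\alpha\,b_j}{\sqrt{2\kappa_j}} .
\]
We say that a branch $i\in(m_j^-,m_j^+]$ is \emph{successful} if $D_i>r_j$ and
\[
\xi_{k_i}+\xi_{k_i-1}+\dots+\xi_{k_i-r_j+1}\ge y_j .
\]

\begin{lem}\label{lem-success}
Under any pruning rule, with probability at least $1-\eps^2$, every long block $j$ has at least $m_j^-$ successful branches in its range.
\end{lem}

We postpone the proof of the lemma to the end of this subsection.

\begin{proof}[Proof of Proposition \ref{prop-lower}]
We specify a pruning rule. In branches $i>m$ we follow the standard rule, which leaves $T_m$ with its particles unmoved. In a branch $2\le i\le m$ that belongs to no range, we pick a particle and move it until it dies.

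In a branch $i\in(m_j^-,m_j^+]$, we pick an unfrozen particle and move it until it dies, with one exception. Suppose that it survives $r_j$ steps, that the Gaussian variables of these steps add up to at least $y_j$, and that fewer than $m_j^-$ particles are frozen. We then freeze it and finish the branch with another unfrozen particle. One is available because $i>m_j^-$. After branch $m_j^-+1$ all particles are unfrozen. These instructions use only information already revealed, so Lemma \ref{lem-prune} applies.

Work on the event of Lemma \ref{lem-success}. At the end of the range of block $j$ there are $m_j^-$ particles left, and all of them were frozen in that range. Each has made exactly $r_j$ moves there and has gained at least $y_j$. Any other particle that is picked before branch $1$ dies. The birthplace $v\in\{v_1,\dots,v_m\}$ of the last particle therefore satisfies
\[
\eta_v\ge\sum_{j\text{ long}}y_j+\sum_{k\le k_1}\xi_k,\qquad|v|=\sum_{j\text{ long}}r_j+k_1 .
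\]
By (\ref{eq-size}) and Lemma \ref{lem-prune}, with probability at least $1-\eps^2$ we have $k_1\le C_\eps\ell$ and $\sum_{k\le k_1}\xi_k\ge-C_\eps\sqrt\ell$. Both claims now follow from (\ref{eq-long}), where for the second we use $\kappa_j\ge1/\ell$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-success}]
Fix a long block and drop the index $j$ from $b_j,r_j,y_j$ and $m_j^\pm$. Apply Lemma \ref{lem-conc} with $\lambda=\mu_j\le\delta$ and $q=e^{-\kappa(\mu_j)}$. In view of (\ref{eq-means}), (\ref{eq-slow}) and (\ref{eq-room}), there is an event $\mathcal G$ of probability at least $1-6e^{-c\delta^2m^-}$ on which
\[
R(\lambda)\ge m^+,\qquad W(\lambda)\le(1+\delta)n\psi',\qquad N(\lambda)\ge(1-3\delta)ng' .
\]
On $\mathcal G$ we have $k_{m^+}<K(\lambda)$. Thus, for all $k\le k_{m^+}$,
\[
\frac1{\pi_k}\le1+\frac{W(\lambda)}{N(\lambda)}\le1+(1+\eps)\Big(\frac1{g'}-1\Big)\le(g')^{-(1+\eps)}\le\frac1p,
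\]
where $p=e^{-(1+5\eps)\kappa_j}$.

Now read the slots in the order $s_1,s_2,\dots$ and let $\tau=\min\{k:\pi_k<p\}$. For $m^-<i\le m^+$, let $\chi_i$ be the indicator of the event that $D_i>r$ or $\tau\le k_i$. It is determined by $s_1,\dots,s_{k_i+1}$. Until $\tau$ occurs, each further index is new with conditional probability at least $p$. Hence
\[
\P(\chi_i=1\mid s_1,\dots,s_{k_{i-1}+1})\ge p^r ,
\]
and $\sum_i\chi_i$ stochastically dominates a binomial variable with parameters $m^+-m^-$ and $p^r$. On $\mathcal G$, $\chi_i$ is the indicator of $\{D_i>r\}$. Given the ordering, the branches with $D_i>r$ are successful independently, each with probability $\rho=\P(\mathcal N\ge y/\sqrt r)$, where $\mathcal N$ is standard Gaussian. So the probability of fewer than $m^-$ successes is at most
\begin{equation}\label{eq-fail}
\P(\mathcal G^c)+\P\big(\mathrm{Bin}(m^+-m^-,\,p^r\rho)<m^-\big).
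\end{equation}

We have $\kappa_jr\le b/2+\kappa_j$ and $y/\sqrt r\le(1-8\eps)\sqrt b$. Recall also that $\P(\mathcal N\ge x)\ge\frac13e^{-(x+1)^2/2}$ for $x\ge0$. For large $B$ these give
\[
p^r\ge e^{-(1/2+3\eps)b},\qquad\rho\ge\tfrac13e^{-(1-7\eps)^2b/2}\ge\tfrac13e^{-(1/2-6\eps)b}.
\]
By (\ref{eq-room}), the binomial variable in (\ref{eq-fail}) has mean at least $\frac13e^{\eps b}m^-\ge2m^-$. Chernoff's bound shows that (\ref{eq-fail}) is at most $7e^{-c\delta^2m^-}$. The numbers $m_j^-$ are at least $B$ and at least double each time, so the sum over the long blocks is below $\eps^2$ for large $B$.
\end{proof}

\subsection{Proof of Theorem \ref{theo-max} (i) and (ii)}

\begin{proof}[Proof of Theorem \ref{theo-max} (i)]
Integrating the tail bound of Proposition \ref{prop-upper} over $A$ gives
\[
\|(M_m-\Gamma_m)_+\|_2\le C\eps\Gamma_m+C_\eps\Delta_m .
\]
Since $M_m\ge0$, Proposition \ref{prop-lower} with $\alpha=1$ gives the same bound for $(\Gamma_m-M_m)_+$. As $\eps$ may be taken arbitrarily small, the result follows.
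\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-max} (ii)]
From $\lambda\kappa'(\lambda)\le1$ we get $\Gamma\ge\sqrt{2\kappa(1)}-\sqrt{2\log3}$. Hence $\Delta\le C(\Gamma+\sqrt\ell)$, and the upper bound follows from part (i). Part (i) also gives $\E M\ge\Gamma/2-C\Delta$, so for the lower bound it suffices to show that $\E M\ge c\Delta$.

Take $\lambda=\lambda_2/4$. Then $\P(R(\lambda)\ge1)\le n\psi(\lambda)\le1/4$, and $k_1\ge K(\lambda)$ when $R(\lambda)=0$. If $\ell\ge64$, Chebyshev's inequality gives $\P(K(\lambda)<\ell/8)\le1/4$. As $k_1\ge1$, in all cases $k_1\ge\ell/64$ with probability at least $1/2$. Under the standard rule $k_1=|v_1|$, and therefore
\[
\E M\ge\E(\eta_{v_1})_+\ge c\sqrt\ell .
\]
Finally, $e^{\kappa(1)}=n/(n+1-L)$ is at most $d_*=\max_id_i$, and $d_*\ge2$. Considering only the children of a vertex of degree $d_*$, we obtain $\E M\ge c\sqrt{\log d_*}\ge c\sqrt{\kappa(1)}$.
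\end{proof}

\section{Cover times and the continuum limit - Proof of Corollary \ref{cor-cover} and Theorem \ref{theo-icrt}}\label{sec-cons}

\subsection{Covering the tree - Proof of Corollary \ref{cor-cover}}

Write $\bar M=\E[M\mid T]$ and let $\operatorname{diam}T$ be the diameter of $T$. We use two known results. The theorem of Ding, Lee and Peres \cite{DLP}, applied to $T$, states that
\begin{equation}\label{eq-DLP}
c\,n\bar M^2\le t_\cov(T)\le C\,n\bar M^2 .
\end{equation}
Theorem 1.2 of Ding \cite{Ding} states that, for $x\ge1$,
\begin{equation}\label{eq-Ding}
\P\Big(|\tau_\cov-n\bar M^2|\ge x\,n\bar M\sqrt{\operatorname{diam}T}\ \Big|\ T\Big)\le Ce^{-cx}.
\end{equation}
It is proved for the continuous-time walk and, as noted there, it also holds in discrete time.

\begin{proof}[Proof of Corollary \ref{cor-cover}]
(i) We have $(\E M)^2\le\E\bar M^2\le\E M^2$. The two-sided bound thus follows from (\ref{eq-DLP}) and Theorem \ref{theo-max} (ii).

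By (\ref{eq-scale}), $n\psi(\lambda)\ge(L-1)\lambda^2$. Hence $\lambda_2\le\lambda':=(L-1)^{-1/2}$ and, on $[\lambda_2,1]$,
\[
\kappa(\lambda)\ge\frac{\psi(\lambda)}\lambda\ge\frac1{n\lambda}\vee\frac{(L-1)\lambda}n .
\]
Splitting the integral in (\ref{eq-gamma}) at $\lambda'$ gives $\Gamma\le2\sqrt{2n\lambda'}$. So $\Gamma^2+\ell\le9n/\sqrt{L-1}$.

(ii) By Theorem \ref{theo-max} (i), both $M/\Gamma$ and $\bar M/\Gamma$ tend to $1$ in $L^2$. By Proposition \ref{prop-upper}, the variables $\operatorname{diam}T/(\sqrt\ell\,\Gamma)$ are tight. Thus $\operatorname{diam}T/\Gamma^2\to0$ in probability, and (\ref{eq-Ding}) completes the proof.
\end{proof}

\subsection{The continuum tree - Proof of Theorem \ref{theo-icrt}}

We approximate the first branches of $\mathcal T$ by trees with given degrees. Let $\sigma\ge2$ be an integer and $n=\sigma^3$. For each $i\ge1$ with $\theta_i\sigma\ge2$, take one vertex with $\lfloor\theta_i\sigma\rfloor$ children. Take a further $\lfloor\theta_0^2\sigma^2/2\rfloor$ vertices with two children. Together they own at most $\sigma^2$ slots. Give each remaining slot to a vertex of degree one, and let all other vertices be leaves.

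The first part of the next lemma is an instance of the convergence of line-breaking constructions in \cite[Section 2]{BR1}. We include the short argument in order to fix the normalisation.

\begin{lem}\label{lem-limit}
Fix $m\ge2$ and let $\sigma\to\infty$. Then $L\to\infty$, and
\[
\Big(\frac{M_m}\sigma,\Big(\frac{|v_i|}{\sigma^2},\frac{\eta_{v_i}}\sigma\Big)_{i\le m}\Big)
\longrightarrow\Big(\max_{[0,Y_m]}\G,\ \big(|Y_i|,\G(Y_i)\big)_{i\le m}\Big)
\]
in law, where $|Y_i|$ is the distance from $Y_i$ to the root in $\mathcal T$. Moreover,
\[
\Gamma_m/\sigma\to I_m,\qquad\ell/\sigma^2\to t_2,\qquad\Delta_m/\sigma\to\sqrt{t_2},
\]
and $t_2\le2$.
\end{lem}

\begin{proof}
By dominated convergence, $n\psi(t/\sigma)\to\Psi(t)$. The convergence is locally uniform by monotonicity. Hence $L\to\infty$, $\sigma\lambda_m\to t_m$ and $\sigma^2\kappa(t/\sigma)\to\Psi(t)/t$ locally uniformly on $(0,\infty)$. This gives the three deterministic limits. The function $(e^{-x}-1+x)/x^2$ decreases from $1/2$, so $\Psi(t)\ge e^{-t}-1+t$ and $t_2\le2$.

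Use the standard rule, and let $z_i$ be the first index whose slot has the same owner as $s_{k_i+1}$. Identify each vertex with the step at which it is deleted, and the root with $0$. The parent of $k$ is then $k-1$ if $k$ is new, while the parent of $k_i+1$ is $z_i-1$.

Multiply all marks by $\sigma$. The marks of the vertex associated with $\theta_i$ converge to a Poisson process of rate $\theta_i$. Its first point plays the role of $X_i$, and each later point is a repeat glued to $X_i$. The ordered pairs of marks of the additional binary vertices converge to a Poisson process of intensity $\theta_0^2\,{\rm d}y\,{\rm d}z$ on $\{y>z\}$. All these processes are independent. The vertices associated with $\theta_i$, $i>i_0$, produce a repeat before time $t$ with probability at most $\frac12t^2\sum_{i>i_0}\theta_i^2$, both for finite $\sigma$ and in the limit. Finally, $K(t/\sigma)/\sigma^2\to t$ in probability, locally uniformly. It follows that
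\[
\sigma^{-2}(k_i,z_i)_{i\le m}\longrightarrow(Y_i,Z_i)_{i\le m}\quad\text{in law.}
\]
We may assume that this convergence is almost sure, and take $\xi_k=\sigma(\mathfrak B(k/\sigma^2)-\mathfrak B((k-1)/\sigma^2))$. Almost surely no $Z_i$ equals a $Y_j$, so the branches are eventually glued in the same pattern as in the limit. The claim now follows from the continuity of $\mathfrak B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-icrt}]
(i) Divide the bound of Theorem \ref{theo-max} (i) by $\sigma$, and use Lemma \ref{lem-limit} and Fatou's lemma.

(ii) Suppose that (\ref{eq-BR}) fails, so that $I_m\to\infty$. Fix $\eps\le1/25$ and $m$ with $I_m\ge1$. Apply Proposition \ref{prop-lower} with $\alpha=1/I_m$ and let $\sigma\to\infty$. By Lemma \ref{lem-limit}, with probability at least $1-2\eps^2$ there is an $i\le m$ such that
\[
|Y_i|\le C_\eps\qquad\text{and}\qquad\G(Y_i)\ge\tfrac12\sqrt{I_m}-C_\eps .
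\]
The constant does not depend on $m$. With probability at least $1-2\eps^2$ this happens for infinitely many $m$, and then $\G$ is unbounded on the closed ball of radius $C_\eps$ around the root. Since $\eps$ is arbitrary, $\G$ is almost surely unbounded on some ball.

Now condition on $\mathcal T$, which is a complete geodesic space. If it is locally compact, its closed balls are compact by the Hopf--Rinow theorem \cite[Theorem 2.5.28]{BBI}. In that case $\G$ has no continuous extension.

Otherwise there is a point $x\in\mathcal T$ such that no ball around $x$ is totally bounded. Every such ball contains infinitely many points of the dense subset $\mathbb R_+$ whose mutual distances are bounded away from zero. Given the tree, $\G$ is a centred Gaussian process, and the variance of $\G(y)-\G(z)$ is the distance between $y$ and $z$. By Sudakov's minoration and Gaussian concentration, its supremum over these points is almost surely infinite. So $\G$ is almost surely unbounded in every neighbourhood of $x$, and again it has no continuous extension.
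\end{proof}

\appendix
\section{Concentration of the slot counts - Proof of Lemma \ref{lem-conc}}\label{app}

Let $B_i$ be the number of slots of vertex $i$ with mark below $\lambda$. These variables are independent and binomial, with means $a_i=\lambda d_i$, and
\[
R(\lambda)=\sum_i(B_i-1)_+,\quad W(\lambda)=\sum_i(d_i-1)\mathbf 1_{\{B_i\ge1\}},\quad N(\lambda)=\sum_id_i\mathbf 1_{\{B_i=0\}} .
\]
Put $\psi_i=\E(B_i-1)_+$, so that $\sum_i\psi_i=n\psi$. Vertices with $d_i\le1$ contribute nothing to $R$ or $W$.

Let $d_i\ge2$. Splitting the slots into two groups of size at least $d_i/3$ shows that $\P(B_i\ge2)\ge c(1\wedge a_i^2)$. Together with $a_i-1\le\psi_i\le a_i\wedge a_i^2$, this gives $\psi_i\ge c(a_i\wedge a_i^2)$. Consequently,
\begin{align*}
\E\,2^{(B_i-1)_+}&=\tfrac12\big((1+\lambda)^{d_i}+(1-\lambda)^{d_i}\big)\le\cosh a_i\le e^{C\psi_i},\\
\E\,2^{-(B_i-1)_+}&\le\min\big\{1-\tfrac12\P(B_i\ge2),\ 2e^{-a_i/2}\big\}\le e^{-c\psi_i}.
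\end{align*}
In the last step we use the first bound for $a_i\le4$ and the second for $a_i>4$. Markov's inequality now yields the estimate for $R(\lambda)$.

For the other two estimates we use Bernstein's inequality \cite[Corollary 2.11]{BLM}. It states that if $V_i$ are independent and $\sum_i\E|V_i|^p\le p!\,w/2$ for all integers $p\ge2$, then
\[
\P\Big(\Big|\sum_i(V_i-\E V_i)\Big|>t\Big)\le2\exp\Big(-\frac{t^2}{2(w+t)}\Big).
\]

For $W$, take $V_i=\lambda(d_i-1)\mathbf 1_{\{B_i\ge1\}}$ if $a_i\le1$, and $V_i=-\lambda(d_i-1)\mathbf 1_{\{B_i=0\}}$ if $a_i>1$. Then $\sum_iV_i$ differs from $\lambda W(\lambda)$ by a constant, and $V_i=0$ when $d_i\le1$. In the two cases, $\E|V_i|^p$ is at most $a_i^2$ and $a_i^pe^{-a_i}\le p!$ respectively. We may therefore take $w=Cn\psi\le Cn\lambda\psi'$, and the choice $t=\delta n\lambda\psi'$ gives the second estimate.

For $N$, take $V_i=a_i\mathbf 1_{\{B_i=0\}}$. Then $\E V_i^p\le a_i^pe^{-a_i}\le p!\,(1\wedge a_i)$, and $\sum_i(1\wedge a_i)\le2ng\le2n\lambda q$. The choices $w=4n\lambda q$ and $t=\delta n\lambda q$ give the third estimate. \qed

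\end{document}
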